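\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Hh{\mathbb H}
\newcommand\cD{\overline{\mathbb D}}
\newcommand\cM{\overline M}
\newcommand\Cs{\mathscr C}
\newcommand\Rc{\mathcal R}
\newcommand\I{\mathrm i}
\newcommand\pg{\mathfrak p}
\newcommand\bx{\mathbf x}
\newcommand\dist{\mathrm{dist}}
\newcommand\Flux{\mathrm{Flux}}

\begin{document}

\title{Complete injective minimal surfaces in arbitrary domains of $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every domain in $\R^4$ contains complete, dense minimal surfaces without self-intersections, with any orientable topology and any flux, and also with the complex structure of any bordered Riemann surface. They can be chosen to approximate a given compact embedded minimal surface and to contain a given countable set. This was known in $\R^n$ for $n\ge5$ and is false for $n=3$. We also prove that every open Riemann surface admits a complete conformal minimal embedding into $\R^4$.

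\smallskip\noindent
\textbf{Keywords} Complete minimal surfaces, Riemann surfaces, embeddings.

\noindent\textbf{MSC (2020):} 53A10, 32E30, 32M17.
\end{abstract}
\maketitle

\section{Introduction and main results}

Complete minimal surfaces can be dense in any domain $D\subset\R^n$, $n\ge3$. This was shown by Alarc\'on and Castro-Infantes \cite{AC}, who prescribed either the topology and the flux or, for bordered Riemann surfaces, the complex structure. Their surfaces are one-to-one when $n\ge5$, by general position, and later refinements have the same restriction \cite{ALgen,AV}. For $n=3$ injectivity is impossible in this generality, because complete embedded minimal surfaces of finite topology in $\R^3$ are proper (Colding and Minicozzi \cite{CM}).

In the remaining dimension $n=4$ transverse double points are stable, and a generic conformal minimal immersion has a dense set of them \cite{ALgen}. The best result known to us there is due to Alarc\'on and Forstneri\v c \cite{AF}: every domain in $\C^2$ contains complete, dense, injectively immersed \emph{complex curves} of any topology through any countable set. Such curves have zero flux and can only approximate complex curves. Prescribing their complex structure runs into the open problem of whether every bordered Riemann surface embeds in $\C^2$ at all.

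Our purpose is to settle the case $n=4$ for general minimal surfaces. The first result is the following.

\begin{theorem}\label{th:top}
Let $D\subset\R^4$ be a domain, $A\subset D$ a countable set, $M$ an open Riemann surface, and $\pg\colon H_1(M;\Z)\to\R^4$ a homomorphism. Let $K\subset M$ be a connected, smoothly bounded, Runge compact domain and $X\colon K\to D$ a conformal minimal embedding whose flux is the restriction of $\pg$. For every $\epsilon>0$ there are a domain $\Omega\subset M$ and a complete one-to-one conformal minimal immersion $Y\colon\Omega\to D$ such that:
\begin{enumerate}[\rm (I)]
\item $K\subset\Omega$, $\Omega$ is diffeomorphic to $M$, and $\Omega\hookrightarrow M$ is a homotopy equivalence.
\item $\|Y-X\|_{1,K}<\epsilon$.
\item $\Flux_Y=\pg$.
\item $A\subset Y(\Omega)$ and $\overline{Y(\Omega)}=\overline D$.
\end{enumerate}
\end{theorem}

A small flat disc can always serve as $X$, so every orientable topology and every flux occur. The injectivity of $X$ cannot be dropped, since a transverse double point in $\mathring K$ would persist. For bordered Riemann surfaces the complex structure can be kept.

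\begin{theorem}\label{th:bord}
Let $D\subset\R^4$ be a domain, $A\subset D$ a countable set, $\cM=M\cup bM$ a compact bordered Riemann surface, and $X\colon\cM\to D$ a conformal minimal embedding.
\begin{enumerate}[\rm (a)]
\item $X$ is a limit, uniformly on compact subsets of $M$, of complete one-to-one conformal minimal immersions $Y\colon M\to D$ with $A\subset Y(M)$, $\overline{Y(M)}=\overline D$, and $\Flux_Y=\Flux_X$.
\item $X$ is a uniform limit on $\cM$ of continuous one-to-one maps $Y\colon\cM\to D$ such that $Y|_M$ is a complete conformal minimal immersion with $\Flux_Y=\Flux_X$.
\end{enumerate}
\end{theorem}

Part (b) extends to $n=4$ the embedded case of the theorem of Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c, and L\'opez \cite{ADFL}, which requires $n\ge5$.

It remains to see which Riemann surfaces have conformal minimal embeddings into $\R^4$. Every open Riemann surface has a proper one into $\R^5$ \cite{AFL16}, and a proper harmonic, not necessarily conformal, embedding into $\R^4$ (Alarc\'on and L\'opez \cite{ALharm}). As far as we know, the existence of a one-to-one conformal minimal immersion into $\R^4$ was open even for bordered surfaces. We show that there is no obstruction.

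\begin{theorem}\label{th:all}
For every open Riemann surface $M$ and every homomorphism $\pg\colon H_1(M;\Z)\to\R^4$ there is a complete conformal minimal immersion $X\colon M\to\R^4$ with $\Flux_X=\pg$ which is a homeomorphism onto its image.
\end{theorem}

Restricting such a map to a compact domain and rescaling it gives the initial embedding in Theorem \ref{th:bord}, whence:

\begin{corollary}
Every bordered Riemann surface is the complex structure of a complete one-to-one minimal surface which is dense in any given domain of $\R^4$. It is also the complex structure of a complete embedded minimal surface in $\R^4$ bounded by Jordan curves.
\end{corollary}

One conclusion of \cite{AC} is not recovered. We do not know whether one may take $\Omega=M$ in Theorem \ref{th:top} when $D=\R^4$. Theorem \ref{th:all} gives arbitrary complex structure, flux, completeness and injectivity, but neither density nor approximation. Nor does it give properness, so \cite[Problem 1.3]{AFL16} is not solved here.

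Theorems \ref{th:top} and \ref{th:bord} are proved in Section \ref{sec:main}, by the recursive scheme of \cite{AC}. The new ingredient is a version of the Riemann--Hilbert method of \cite{ADFL} that creates no double points. It needs a family of long, pairwise disjoint complex discs attached to the boundary and missing the surface. We find these by viewing the surface as a \emph{totally real} submanifold of $\C^2$. We then use a symmetric form of the labyrinths of Alarc\'on, Globevnik, and L\'opez \cite{AGL}, together with Anders\'en--Lempert theory \cite{AnL} for automorphisms preserving $\R^2$. Related uses of shears appear in \cite{BF,KW}.

The proof of Theorem \ref{th:all}, in Section \ref{sec:all}, is independent of this. From \cite{ALharm} we borrow the idea of letting different real coordinates separate points on different sets, and from \cite{AFeL} that of deforming two coordinates while fixing the others. We combine them in a nonlinear approximation theorem of Arakelyan type adapted to an ideal triangulation.

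\section{Preliminaries}

We write $\I=\sqrt{-1}$, $\cD$ for the closed unit disc, and $\|\cdot\|_{r,K}$ for the $\Cs^r$ norm on $K$. An immersion $X$ induces a distance $\dist_X$, and is \emph{complete} if every divergent path has infinite length. A conformal immersion is minimal if and only if it is harmonic, and then $\Flux_X(\gamma)=\int_\gamma\Im(\partial X)$. A compact set in an open Riemann surface is \emph{Runge} if its complement has no relatively compact component.

We regard a (connected) compact bordered Riemann surface $\cM=M\cup bM$ as a Runge domain with real analytic boundary in an open Riemann surface $\Rc$, on which we fix a holomorphic $1$-form $\theta$ without zeros. A \emph{conformal minimal embedding} of $\cM$ is a one-to-one $\Cs^1$ immersion of $\cM$ which is conformal and harmonic in $M$. Being an embedding is a $\Cs^1$-open condition on a compact manifold. An immersion which is one-to-one on a compact set is one-to-one near that set.

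An \emph{admissible set} $S$ is a finite disjoint union of smoothly bounded compact domains, with finitely many disjoint smooth arcs attached transversely at their endpoints. A \emph{generalized conformal minimal immersion} on $S$ is a $\Cs^1$ map $X$, conformal and minimal on the domains, together with a continuous null $1$-form without zeros which equals $2\partial X$ on the domains and has real part $dX$ along the arcs. Data with values in a domain $D$ extend over a new arc with values in $D$, and with any prescribed integral of the imaginary part of the form \cite[Section 3.5]{AFL}. We use two known results.

\begin{theorem}[{\cite[Theorems 3.4.1 and 3.6.1]{AFL}}]\label{th:mer}
Let $X\colon S\to\R^4$ be a generalized conformal minimal immersion on a Runge admissible set $S\subset\Rc$, one-to-one on a finite set $\Lambda\subset\mathring S$. Then $X$ is a $\Cs^1(S)$-limit of conformal minimal immersions $\Rc\to\R^4$ which agree with $X$ on $\Lambda$, have any given flux extending that of $X$, and have only transverse double points.
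\end{theorem}

\begin{theorem}[Forstneri\v c and Wold {\cite[Theorem 2.3]{FW}}]\label{th:exp}
Let $\gamma\subset\Rc$ be a smooth arc which meets $\cM$ only at one endpoint, transversely. Let $q$ be its other endpoint and $U$ a neighborhood of $\cM\cup\gamma$. There are smooth embeddings $\phi\colon\cM\to U$, holomorphic in $M$, with $q\in\phi(bM)$, which fix a given finite subset of $M$ and are arbitrarily close to the identity on a given compact subset of $M$.
\end{theorem}

Identify $\R^4$ with $\C^2$. A harmonic map has $dX=\alpha+\overline\beta$ with holomorphic $\C^2$-valued forms $\alpha,\beta$. It is a conformal immersion exactly when $\alpha_1\beta_1+\alpha_2\beta_2=0$ and $(\alpha,\beta)$ has no zeros. Since line bundles on open Riemann surfaces are trivial, this amounts to the classical spinor representation
\begin{equation}\label{eq:spin}
\alpha=a\,\nu\,\theta,\qquad \beta=b\,\nu^\perp\theta,\qquad (\nu_1,\nu_2)^\perp=(\nu_2,-\nu_1),
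\end{equation}
with holomorphic maps $(a,b)$ and $\nu$ into $\C^2\setminus\{0\}$. The vectors $\nu$ and $\overline{\nu^\perp}$ are Hermitian orthogonal. Hence, where $ab\ne0$, the tangent plane is totally real and transverse to the line $\C\nu$.

The isometry $z\mapsto\kappa_1z+\kappa_2\overline z^\perp$, where $|\kappa_1|^2+|\kappa_2|^2=1$, changes $(a,b)$ into $(\kappa_1a-\kappa_2b,\ \overline\kappa_2a+\overline\kappa_1b)$. So, if $X$ is defined near $\cM$, a generic rotation achieves $ab\neq0$ on $bM$.

\section{Proof of the main results}\label{sec:main}

Theorems \ref{th:top} and \ref{th:bord} come from iterating the following lemma.

\begin{lemma}\label{lem:main}
Let $D\subset\R^4$ be a domain and $X\colon\cM\to D$ a conformal minimal embedding of a compact bordered Riemann surface. Given a compact set $K\subset M$, a finite set $\Lambda\subset M$, points $p_0\in M$ and $\bx\in D$, and $\epsilon,\lambda>0$, there is a conformal minimal embedding $Y\colon\cM\to D$ such that:
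\begin{enumerate}[\rm (i)]
\item $\|Y-X\|_{1,K}<\epsilon$ and $Y=X$ on $\Lambda$.
\item $\Flux_Y=\Flux_X$.
\item $\bx\in Y(M)$.
\item $\dist_Y(p_0,bM)>\lambda$.
\item If $\bx\in X(M)$, then $\|Y-X\|_{0,\cM}<\epsilon$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{th:top} assuming Lemma \ref{lem:main}}
Enlarge $A$ to a dense set $\{\bx_1,\bx_2,\dots\}\subset D$ and fix $p_0\in\mathring K$. Exhaust $M$ by connected Runge compact domains $K=M_0\Subset M_1\Subset\cdots$, each obtained from the previous one by adding at most one $1$-handle and a collar. Put $h_0=\mathrm{id}$, $Y_0=X$, $\epsilon_0=\epsilon$.

We construct diffeomorphisms $h_j$ of $M$, isotopic to the identity and with $h_j=h_{j-1}$ on $M_{j-1}$. Along with them we construct conformal minimal embeddings $Y_j\colon N_j=h_j(M_j)\to D$, points $p_j\in\mathring N_j$, and numbers $0<\epsilon_j<\epsilon_{j-1}/2$ such that:
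\begin{enumerate}[\rm (a$_j$)]
\item $\|Y_j-Y_{j-1}\|_{1,N_{j-1}}<\epsilon_j$.
\item $Y_j(p_k)=\bx_k$ for $1\le k\le j$, and the flux of $Y_j$ is the restriction of $\pg$.
\item $\dist_{Y_j}(p_0,bN_j)>j$.
\item Every map $2\epsilon_j$-close to $Y_{j-1}$ in $\Cs^1(N_{j-1})$ is an embedding into $D$ for which the distance from $p_0$ to $bN_{j-1}$ exceeds $j-1$.
\end{enumerate}
Granted this, $\lim h_j$ is a diffeomorphism of $M$ onto $\Omega=\bigcup N_j$, and (I) follows. The limit $Y=\lim Y_j$ is $2\epsilon_j$-close to $Y_{j-1}$ on $N_{j-1}$ for all $j$. So it is a complete one-to-one conformal minimal immersion into $D$ satisfying (II)--(IV).

For the inductive step, choose $\epsilon_j$ satisfying (d$_j$). Let $S=N_{j-1}\cup\gamma$, where $\gamma$ is a core arc of the next handle, or $\gamma=\emptyset$ if there is no handle. Extend $Y_{j-1}$ over $\gamma$ with values in $D$ and with the flux given by $\pg$. Theorem \ref{th:mer} gives an approximation $\widetilde Y\colon M\to\R^4$ with flux $\pg$ and the same values at $p_1,\dots,p_{j-1}$, which embeds $N_{j-1}$ and maps $S$ into $D$.

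The restriction of $\widetilde Y$ to a compact neighborhood of $S$ has finitely many double points. Move the interior of $\gamma$ slightly to avoid them. Then $\widetilde Y$ embeds a neighborhood of $S$ into $D$. Choose $h_j$ so that $N_j$ lies in this neighborhood, and apply Lemma \ref{lem:main} to $\widetilde Y|_{N_j}$, the compact set $N_{j-1}$, $\Lambda=\{p_1,\dots,p_{j-1}\}$, $\bx=\bx_j$, and $\lambda=j$. \qed

\subsection{Proof of Theorem \ref{th:bord} assuming Lemma \ref{lem:main}}
For (a), enlarge $A$ as before. Apply the lemma repeatedly on $\cM$ to get embeddings $Y_j\colon\cM\to D$ with the flux of $X$, with $Y_j(p_k)=\bx_k$ for $k\le j$, and with $\dist_{Y_j}(p_0,bM)>j$. After the $j$-th step choose a compact domain $N_j\subset M$ containing $p_0,\dots,p_j$ in its interior and so large that (c$_j$) holds. We take the $N_j$ to exhaust $M$, and impose (a$_j$) and (d$_j$) as above. The limit has the required properties.

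For (b), use at each step a point $\bx\in Y_{j-1}(M)$, so that also $\|Y_j-Y_{j-1}\|_{0,\cM}<\epsilon_j$. Fix a distance $\mathsf d$ on $\cM$. Take $2\epsilon_j<\dist(Y_{j-1}(\cM),\R^4\setminus D)$, and take $4\epsilon_j$ smaller than the minimum of $|Y_{j-1}(p)-Y_{j-1}(q)|$ over $\mathsf d(p,q)\ge1/j$. Then the limit is a continuous one-to-one map $\cM\to D$. \qed

\subsection{Proof of Lemma \ref{lem:main}}
Call a conformal minimal embedding $X$ of $\cM$ \emph{prepared} if it extends to a neighborhood of $\cM$, is nonflat, and has $ab\ne0$ on $bM$. A \emph{disc family} attached to $X$ is a smooth embedding $\Psi\colon bM\times\cD\to\C^2$, holomorphic in the second variable on a slightly larger disc, such that
\[
\Psi(p,0)=X(p),\qquad \partial_\zeta\Psi(p,0)\in\C\nu(p),\qquad \Psi(p,\zeta)\notin X(\cM)\ \text{ for }\zeta\ne0.
\]
Its \emph{size} is $\max|\Psi(p,\zeta)-X(p)|$. We denote by $\rho_\Psi(p)$ the intrinsic distance from the center to the boundary of the disc $\Psi(p,\cdot)$. The following two lemmas are proved in the next subsections.

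\begin{lemma}\label{lem:RH}
Let $\Psi$ be a disc family of size less than $\delta$ attached to a prepared embedding $X$. Given $K,\Lambda,p_0,\epsilon$, there is a conformal minimal embedding $Y$ of a neighborhood of $\cM$ satisfying {\rm (i)}, {\rm (ii)}, $\|Y-X\|_{0,\cM}<\delta$, and
\[
\dist_Y(p_0,p)>\dist_X(p_0,p)+\rho_\Psi(p)-\epsilon\qquad\text{for all }p\in bM.
\]
\end{lemma}

\begin{lemma}\label{lem:discs}
Let $X$ be prepared, and let $I\subset bM$ be a finite union of disjoint compact arcs, each having an image of diameter less than $\delta$. For every $\lambda>0$ there is a disc family $\Psi$ attached to $X$, of size less than $\delta$, with $\rho_\Psi>\lambda$ on $I$.
\end{lemma}

We first reduce Lemma \ref{lem:main} to the case $\bx\in X(M)$. Suppose that $\bx\notin X(M)$. By Theorem \ref{th:mer} we may assume that $X$ extends to $\Rc$.

If $\bx\notin X(\cM)$, attach to $\cM$ an arc ending at a small disc with center $q$, and extend $X|_{\cM}$ over them, with values in $D$ and $X(q)=\bx$. Approximate by Theorem \ref{th:mer}, with interpolation on $\Lambda\cup\{q\}$. As above, we obtain an arc $\gamma$ from $bM$ to $q$ such that the new map $\widetilde X$ embeds a neighborhood $U$ of $\cM\cup\gamma$ into $D$. Let $\phi$ be given by Theorem \ref{th:exp}, fixing $\Lambda$. If instead $\bx=X(q)$ with $q\in bM$, let $\widetilde X=X$ and $\phi=\mathrm{id}$.

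In both cases, compose $\phi$ with the short-time flow of a holomorphic vector field which vanishes on $\Lambda$ and points out of $\phi(\cM)$ at $q$. Then $q\in\phi(M)$. The embedding $\widetilde X\circ\phi\colon\cM\to D$ satisfies (i)--(iii), with an arbitrarily small error in (i).

Assume now that $\bx\in X(M)$, and add its preimage to $\Lambda$. By Theorem \ref{th:mer} we may assume that $X$ extends past $bM$. If $X$ is flat, it has the form $(f,0)$ with $f$ holomorphic, up to a rigid motion. We then replace it by $(f,P\circ f)$, where $P$ is a small polynomial of degree at least $2$ vanishing on $f(\Lambda)$. After a rotation, $X$ is prepared.

Write $bM=I_1\cup I_2$, where each $I_l$ is a finite union of disjoint compact arcs with images of diameter less than $\delta$. Lemmas \ref{lem:discs} and \ref{lem:RH} give a nonflat embedding $X_1$ with $\|X_1-X\|_{0,\cM}<\delta$ and $\dist_{X_1}(p_0,I_1)>\lambda+1$. The arcs of $I_2$ have $X_1$-images of diameter less than $3\delta$. Rotate again and apply both lemmas to $X_1$ and $I_2$. We get an embedding $Y$ with $\|Y-X\|_{0,\cM}<4\delta$ and $\dist_Y(p_0,I_1\cup I_2)>\lambda$. For small $\delta$ it maps into $D$ and satisfies (i)--(v). \qed

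\subsection{Proof of Lemma \ref{lem:RH}}
Let $w$ be a nonconstant holomorphic function near $\cM$ with $|w|=1$ on $bM$ \cite{Ah}. Then $|w|<1$ in $M$ and $dw\ne0$ on $bM$.

\emph{Step 1: Rational discs.} Truncate the Taylor series of $\Psi$ in $\zeta$, and approximate its coefficients in $\Cs^1(bM)$ by Runge's theorem. We may thus assume that
\begin{equation}\label{eq:Psi}
\Psi(p,\zeta)=X(p)+\mu(p)\int_0^\zeta\Big(\nu(p)+\sum_{j=1}^k\nu^j(p)s^j\Big)ds,
\end{equation}
where $\mu$ and the $\C^2$-valued maps $\nu^j$ are meromorphic near $\cM$, with poles only at a zero of $w$. This is still a disc family, because the original discs are transverse to $X(\cM)$ at their centers.

Let $\chi$ be a cutoff function, equal to $1$ near $bM$ and supported in a collar free of zeros of $w$ and $dw$. Extend $\Psi$ smoothly to $\cM\times\cD$ by replacing $\mu$ with $\chi\mu$ in \eqref{eq:Psi}. Then $\Psi$ is one-to-one on
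\[
Z=(\cM\times\{0\})\cup(bM\times\cD).
\]
Its differential is injective on the tangent spaces of both pieces of $Z$, and is invertible along $bM\times\{0\}$.

\emph{Step 2: The immersions.} Let $G\subset M$ be a finite graph which is a deformation retract of $M$ and has $\Lambda\cup\{p_0\}$ among its vertices. The parametrization \eqref{eq:spin} is a submersion onto the punctured null quadric. Since $X$ is nonflat, the tangent spaces to the quadric at the values of $(\alpha,\beta)/\theta$ on any arc span $\C^4$. Take variations of $(a,b,\nu)$ supported on single edges of $G$ and approximate them by Mergelyan's theorem. This gives a holomorphic family $(a_\tau,b_\tau,\nu_\tau)$ through $(a,b,\nu)$ for which the integrals of $(\alpha_\tau,\beta_\tau)$ over the edges of $G$ are local coordinates at $\tau=0$.

For large $N$ put $W=w^N$ and
\[
\widetilde a=a_\tau+\mu\,\frac{dW}{\theta},\qquad \widetilde b=b_\tau,\qquad \widetilde\nu=\nu_\tau+\sum_{j=1}^k\nu^jW^j.
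\]
These are holomorphic near $\cM$. On compact subsets of $M$ they converge exponentially fast to $(a_\tau,b_\tau,\nu_\tau)$. Hence, for some $r<1$, there is $\tau=O(r^N)$ such that the forms $\widetilde\alpha,\widetilde\beta$ given by \eqref{eq:spin} have the same integrals over all edges of $G$ as $\alpha,\beta$. So
\[
Y_N=X(p_0)+\int_{p_0}\big(\widetilde\alpha+\overline{\widetilde\beta}\,\big)
\]
is a well defined, weakly conformal harmonic map satisfying (i) and (ii).

Where $\chi=1$, expanding the products gives
\[
dY_N-d\big[\Psi(p,W(p))\big]=\sum_{j=1}^{k+1}\big(\sigma_jW^j+\overline{\sigma_j'W^j}\big)+O(Nr^N),
\]
with holomorphic forms $\sigma_j,\sigma_j'$ independent of $N$. Elsewhere the left side is exponentially small. With $h_j=\sigma_jw/dw$ we have
\[
\sigma_jW^j=d\Big(\frac{h_jW^j}{jN}\Big)-\frac{W^j}{jN}\,dh_j,
\]
and likewise for $\sigma_j'$. Therefore
\[
Y_N(p)=\Psi(p,W(p))+N^{-1}R(p,W(p))+E_N(p),
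\]
where $R$ is a fixed smooth map on $\cM\times\cD$ and $\|E_N\|_{1,\cM}=O(1/N)$. In other words,
\begin{equation}\label{eq:asym}
Y_N(p)=\Psi_N(p,W(p)),\qquad \Psi_N\to\Psi\ \text{ in }\Cs^1(\cM\times\cD).
\end{equation}
The graphs of $W$ accumulate only on $Z$, so $\|Y_N-X\|_{0,\cM}<\delta$ for large $N$.

\emph{Step 3: Embeddedness.} Fix a Riemannian distance $\mathsf d$ on $\cM$. We claim that for some $c>0$ and all large $N$,
\begin{equation}\label{eq:bilip}
|Y_N(p)-Y_N(q)|\ge c\big(\mathsf d(p,q)+|W(p)-W(q)|\big)\qquad(p,q\in\cM).
\end{equation}
Otherwise, along a subsequence, there are pairs $p_N\ne q_N$ for which the ratio tends to $0$. We may assume that $(p_N,W(p_N))$ and $(q_N,W(q_N))$ converge. Their limits lie in $Z$ and have the same image under $\Psi$, so they are one point $(p,\zeta)$. By \eqref{eq:asym}, the normalized differences subconverge to a unit vector $v\in\ker d\Psi_{(p,\zeta)}$. There are three cases.
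\begin{itemize}
\item If $p\in M$, then $dW\to0$ near $p$, so $v$ is tangent to $M\times\{0\}$.
\item If $p\in bM$ and $\zeta=0$, then $d\Psi_{(p,\zeta)}$ is invertible.
\item If $\zeta\ne0$, then $\big|\log|w(p_N)|-\log|w(q_N)|\big|\le CN^{-1}|W(p_N)-W(q_N)|$, so $v$ is tangent to $bM\times\C$.
\end{itemize}
Each case contradicts Step 1. Thus \eqref{eq:bilip} holds, and $Y_N$ is an embedding.

\emph{Step 4: Distances.} Let $\gamma_N\colon[0,1]\to\cM$ be paths from $p_0$ to points $p_N\in bM$, of bounded $Y_N$-length $\ell_N$ and constant speed. By \eqref{eq:bilip} the paths $(\gamma_N,W\circ\gamma_N)$ are uniformly Lipschitz. A subsequence converges to a Lipschitz path $(\gamma,\omega)$ in $Z$, from $(p_0,0)$ to a point of $\{p\}\times b\cD$, where $p=\lim p_N$. Its $\Psi$-length is at most the lower limit of $\ell_N$ along this subsequence.

On the set $\{\omega\ne0\}$ the path $\gamma$ is locally constant, since there the derivative of $\log w\circ\gamma_N$ is locally $O(1/N)$. Hence, after the last zero of $\omega$, the limit path runs in the disc over $p$ and has length at least $\rho_\Psi(p)$. Before that time its length is at least that of $X\circ\gamma$, which is at least $\dist_X(p_0,p)$. Since $\dist_X(p_0,\cdot)+\rho_\Psi$ is continuous on $bM$, the required inequality holds for all large $N$. \qed

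\subsection{Proof of Lemma \ref{lem:discs}}
Write $z_j=x_j+\I y_j$ for the coordinates of $\C^2$, and let $v_0=(1,-\I)$. We begin with a model problem.

\begin{claim}
Let $U=\{x_1^2/s_1^2+(x_2^2+y_1^2+y_2^2)/s_2^2<1\}$, let $J\subset U\cap(\R\times\{0\})$ be a compact segment, and let $\lambda'>0$. There are $R>0$ and a smooth embedding $\Gamma\colon J\times R\cD\to\C^2$, holomorphic in the second variable, such that:
\begin{enumerate}[\rm (1)]
\item $\Gamma(t,0)=(t,0)$ and $\partial_\zeta\Gamma(t,0)=v_0$.
\item $\Gamma(t,\zeta)\notin\R^2$ for $\zeta\ne0$, and $\Gamma(t,\zeta)\notin\overline U$ for $|\zeta|=R$.
\item Every path in the image of $\Gamma$ from $J$ to $bU$ is longer than $\lambda'$.
\end{enumerate}
\end{claim}

\begin{proof}
\emph{Step 1: A symmetric labyrinth.} In this step we use real convexity only, so we rescale $U$ to the unit ball by a real linear map commuting with conjugation. Let $K_0=\{|z|\le\rho_0\}\subset U$ contain $J$ in its interior, and let $r>0$ be small.

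On the unit sphere, with its angular distance, choose a maximal $r$-separated subset $F_0$ of the real circle. Choose also a maximal conjugation invariant $r$-separated subset $F_1$ of the set of points at distance at least $5r$ from that circle. Give $\xi\in F_0$ the cap of radius $r_\xi=7r$, and $\xi\in F_1$ the cap of radius $r_\xi=2r$. Every ball of radius $r$ lies in one of these caps. Color the orbits $\{\xi,\bar\xi\}$ with $m$ colors, $m$ independent of $r$, so that distinct orbits of one color are more than $15r$ apart.

Put $\rho_j=\rho_0+50jr^2$. For every $j\ge1$ with $\rho_{j+1}<1$ and every $\xi$ of color $j$ mod $m$, take the convex plate
\[
T=\{z:\langle z,\xi\rangle_\R=\rho_j,\ \angle(z,\xi)\le r_\xi\}\subset\{\rho_j\le|z|\le\rho_j+30r^2\}.
\]
The union $L$ of these plates is conjugation invariant. The set $K_0$ and all other plates of index at most $j$ lie strictly on the inner side of the hyperplane of $T$. By Kallin's lemma \cite[Section 1.6]{St} and induction, $K_0\cup L$ is polynomially convex.

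If a path crosses $m$ consecutive layers and misses $L$, its radial projection cannot stay in a ball of radius $r$. So that part of the path has length at least $\rho_0r$. The number of such blocks of layers is of order $r^{-2}$. For small $r$, every path in $\C^2\setminus L$ from $K_0$ to $bU$ is therefore longer than $\lambda'$, also in the original coordinates.

\emph{Step 2: A real automorphism.} Let
\[
\Sigma=\{(t,0)+\zeta v_0: t\in\R,\ \zeta\in\C\}=\{\Im(z_1-\I z_2)=0\}.
\]
The plates lie in hyperplanes missing the origin, so we can choose points $c_T\in T\setminus\Sigma$ with $c_{\overline T}=\overline{c_T}$. Fix $\kappa>0$ with $\dist(c_T,\Sigma)>2\kappa$ for all $T$. Fix $R$ with $\overline U\subset\{|z|<R/4\}$. Let $E$ be a compact neighborhood of $\{(t,0)+\zeta v_0: (t,0)\in J,\ |\zeta|=R\}$ on which $|\ell|>R/2$ for every linear form $\ell$ with real coefficients and norm one. It exists because $|\ell(v_0)|=1$.

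We shall find automorphisms $\Phi$ of $\C^2$, commuting with conjugation, such that
\begin{equation}\label{eq:Phi}
\dist(\Phi^{-1}(L),\Sigma)>\kappa,\qquad\Phi(E)\cap\overline U=\emptyset,
\end{equation}
and $\Phi^{-1}$ is arbitrarily close to the identity on $K_0$.

Consider the vector field equal to $0$ near $K_0$ and to $c_T-z$ near each plate $T$. Its flow preserves $K_0\cup L$ and eventually brings each $T$ within $\kappa/2$ of $c_T$. By the Oka--Weil theorem and symmetrization, this field is approximated near $K_0\cup L$ by polynomial fields with real coefficients.

Each of these is a finite sum of real multiples of fields $\ell(z)^kv$ and $\ell(z)^k(z\cdot v)v$, where $\ell$ and $v$ are real, of norm one, and $\ell(v)=0$. Indeed, powers of real linear forms span the real polynomials. Fields of the second kind thus remove the divergence, and those of the first kind give all Hamiltonian fields. Such fields are complete, and their flows preserve $\ell$ and commute with conjugation.

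By the Lie--Trotter product formula (see \cite[Section 4.8]{F}), our flow at the chosen time is approximated near $K_0\cup L$ by a composition $S_n\circ\dots\circ S_1$ of these flows. All partial compositions keep a neighborhood of $K_0\cup L$ inside $\{|z|<R/3\}$. Let $\ell_j,v_j$ be the form and the vector belonging to $S_j$, and put
\[
H_j(z)=z+(2\ell_j(z)/R)^{k_j}v_j,\qquad \Phi=(H_1\circ S_1^{-1})\circ\dots\circ(H_n\circ S_n^{-1}).
\]
Choose $k_n,\dots,k_1$ in this order. Suppose that the current image of $E$ lies in $\{|\ell_j|>R/2\}$, as it does for $j=n$. This remains true after applying $H_j\circ S_j^{-1}$. If $j>1$ and $k_j$ is large, the new image also lies in $\{|\ell_{j-1}|>R/2\}$, because either $\ell_{j-1}=\pm\ell_j$ or $\ell_{j-1}(v_j)\ne0$. Hence $\Phi(E)\cap\overline U=\emptyset$. Large $k_j$ also make each $H_j$ as close to the identity as we wish on $\{|z|\le R/3\}$. So $\Phi^{-1}$ approximates $S_n\circ\dots\circ S_1$ near $K_0\cup L$, and $\Phi$ is as required.

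\emph{Step 3: The discs.} Put $c(t)=\Phi^{-1}(t,0)\in\R^2$, $v(t)=d\Phi^{-1}_{(t,0)}v_0$, and
\[
\Gamma(t,\zeta)=\Phi\big(c(t)+\zeta v(t)\big).
\]
Then (1) holds. The data $R,E,\kappa$ were fixed before $\Phi$. We may therefore assume that $c(t)+\zeta v(t)$ is so $\Cs^1$-close to $(t,0)+\zeta v_0$ on $J\times R\cD$ that it is an embedding, stays within $\kappa$ of $\Sigma$, lies in $E$ for $|\zeta|=R$, and is real only for $\zeta=0$. Now \eqref{eq:Phi} and $\Phi(\R^2)=\R^2$ give (2), and show that $\Gamma$ misses $L$. This gives (3).
\end{proof}

We return to the lemma. Near an arc of $I$ choose a holomorphic coordinate $x_1+\I x_2$ in which $bM$ is the real axis and the arc is a segment centered at $0$. Write $X=f+\overline g$ with $f,g$ holomorphic, and complexify:
\[
\widehat X(z_1,z_2)=f(z_1+\I z_2)+\overline{g(\bar z_1+\I\bar z_2)}.
\]
Since $X$ is a totally real embedding along the arc, $\widehat X$ is biholomorphic near the segment. Moreover $d\widehat X(v_0)=2f'$ spans $\C\nu$.

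Choose a slightly longer segment $J$ and a thin ellipsoid $U\supset J$ with the following properties: $\widehat X$ is biholomorphic near $\overline U$; the set $\widehat X(U)$ has diameter less than $\delta$; only real points of $U$ are mapped into $X(\cM)$; and the sets $\widehat X(U)$ of different arcs are disjoint. Apply the Claim with $\lambda'$ large. In each disc $\Gamma(t,\cdot)$, the closed geodesic ball of radius $\lambda+2$ about the center, for the metric induced by $\widehat X$, is then compact and contained in $U$.

Extend $d\widehat X(v_0)$ from the segments $J$ to a smooth section $\nu_0$ of $\C\nu$ over $bM$ without zeros. Let $\chi$ be a cutoff function on $bM$, supported in the interiors of these segments and equal to $1$ near $I$. Set
\[
\Psi_0(p,\zeta)=\chi(p)\,\widehat X(\Gamma(p,\zeta))+(1-\chi(p))\big(X(p)+\zeta\nu_0(p)\big)
\]
wherever this is defined. Choose a continuous function $r\colon bM\to[0,\lambda+1]$, equal to $\lambda+1$ on $I$ and supported in the interior of $\{\chi=1\}$. Let $C$ be the union of the geodesic balls of radius $r(p)$ about the centers of the curves $\Psi_0(p,\cdot)$.

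On the compact set $C$, the map $\Psi_0$ is a one-to-one immersion which meets $X(\cM)$ only at the centers. By transversality at the centers, the same holds on a neighborhood of $C$. That neighborhood contains the balls of radius $r_1(p)$ for some smooth $r_1>r$.

Complex curves have nonpositive curvature, and our parameter discs are simply connected. So these balls are smoothly bounded discs depending smoothly on $p$. Parametrize them by the Riemann maps with value $0$ and positive derivative at $0$, and restrict to a slightly smaller disc. If $r_1$ is close to $r$, this gives the required family. \qed

\section{Arbitrary complex structures}\label{sec:all}

We now prove Theorem \ref{th:all}. The plane, the curve $z\mapsto(z,1/z)$ and the catenoids settle the cases $M=\C$ and $M=\C^*$. So let $M=\Hh/\Gamma$ be a quotient of the upper half-plane, with its hyperbolic metric.

We construct closed sets $E_1,E_2,E_3\subset M$ with disjoint complements, and harmonic functions $\xi_i$ on $E_i$. They are arranged so that any map whose $i$-th coordinate is close to $\xi_i$ on $E_i$, for $i=1,2,3$, is one-to-one, whatever that coordinate does elsewhere. Then we find a conformal minimal immersion of this kind.

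\subsection{Ideal triangulations}
For a topological counterpart of the next lemma see \cite{MP}.

\begin{lemma}\label{lem:tri}
$M$ has a locally finite triangulation by geodesic ideal triangles.
\end{lemma}

\begin{proof}
First we choose a locally finite family of disjoint, properly embedded geodesic rays such that:
\begin{enumerate}[(a)]
\item every unbounded component of the complement of a compact set contains a tail of one of them;
\item the endpoints of their lifts are dense in $b\Hh$.
\end{enumerate}
These amount to countably many requirements, which we meet one at a time. From each new ray we delete an initial segment, so that it misses the previous rays and the next member of an exhaustion of $M$. If a component as in (a) contains no tail yet, take in it a ray minimizing the distance from its boundary. An open arc of $b\Hh$ contained in the limit set of $\Gamma$ meets every orbit. Any other open arc contains a closed subarc bounding a half-plane which embeds properly in $M$. A geodesic entering this half-plane never leaves it. So either a previous ray has a lift ending in the subarc, or we can add a ray inside the half-plane.

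Next, exhaust $M$ by subsurfaces $N_n\subset\mathring N_{n+1}$, each the union of a compact set and thin half-strips around tails of finitely many rays, so that every ray is eventually used. We may assume that $bN_n$ contains no closed curve. Indeed, after filling in the compact components of the complement, each closed boundary curve can be joined by a band to a boundary line or, by (a), to a new half-strip.

Then $N_1$ and $\overline{N_{n+1}\setminus N_n}$ are compact surfaces with finitely many boundary points removed, at least one from each boundary curve. Cut them into discs along finitely many lines. Lifting, we get a $\Gamma$-invariant decomposition of $\Hh$ into topological polygons with finitely many sides. Both ends of each side converge to endpoints of lifted rays, which we call vertices.

Replace each polygon by the convex hull of its vertices. Each side separates $\Hh$, and the vertices on its two sides lie in complementary closed arcs of $b\Hh$, one of which may be a point. It follows that the hulls have disjoint interiors. It also follows that the hull of all the vertices of a finite connected union of polygons is the union of their hulls. By (b), every compact subset of $\Hh$ is thus covered by finitely many hulls. Discard the hulls with empty interior and cut the others equivariantly into triangles.
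\end{proof}

At an ideal vertex of a triangle we use a \emph{cusp coordinate} $z=s+\I t\in\Hh$ sending the vertex to $\infty$. It is valid in the adjacent triangles too. We compactify the triangles, and the subsets defined below, by adding the segments $1/t=0$. A function is \emph{smooth up to infinity} if it is smooth in $(s,1/t)$.

\subsection{The model}
\emph{Triangles.} Let $\Delta\subset\R^2$ be the triangle with vertices $(0,1)$, $(1,0)$, $(2,2)$, and number the coordinates of $\R^2$ by $2$ and $3$. Given an ideal triangle $T$, label its sides $e$ by the vertices $v_e$ of $\Delta$. Let $\omega_e$ be the harmonic measure of $e$ in $T$, and set
\[
u_T=(u_{T,2},u_{T,3})=\sum_e\omega_ev_e.
\]
For each side choose $k=k(T,e)\in\{2,3\}$ such that the $k$-th coordinate on $\Delta$ has a strict extremum at $v_e$.

Map $T$ conformally onto a half-plane, with the vertices going to $0,1,\infty$. Then the numbers $\pi\omega_e(\zeta)$ are the angles of the Euclidean triangle $0,1,\zeta$. So $u_T$ is a diffeomorphism of $\mathring T$ onto $\mathring\Delta$. Near the vertex $0$, two of these angles are $\vartheta$ and $r\sin\vartheta+O(r^2)$, where $\zeta=re^{\I\vartheta}$. By reflection, $\zeta$ is a holomorphic function of $e^{\I\kappa z}$ with a simple zero, for some $\kappa>0$.

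Hence $u_T$ is smooth up to infinity. On the compactified triangle minus a neighborhood of the three sides, $u_T$ is one-to-one and avoids the vertices of $\Delta$. In each cusp of that set it satisfies
\begin{equation}\label{eq:u}
|u_T(p)-u_T(q)|\ge c\,e^{-\kappa\min\{t(p),t(q)\}}\min\{1,|z(p)-z(q)|\}.
\end{equation}

\emph{Edges.} Realize an edge $e$ as the imaginary axis, so that $z$ and $-1/z$ are cusp coordinates at its ends. For a constant $C>0$ define, near $e$, the harmonic functions
\[
\lambda_e=\Re\,\frac{z-\I}{z+\I},\qquad
g_e=\Re\int_\I^z(1-z^{-2})\exp\Big(C\,\frac{z-\I}{z+\I}\Big)dz.
\]
On $e$ we have $g_e=0$ and $\partial_sg_e=(1+t^{-2})e^{C\lambda_e}$. Near $\infty$ we have $\lambda_e=1-2/t+O(t^{-2})$, and $g_e$ is the sum of $e^Cs$, a real multiple of $\arg z$, and the real part of a holomorphic function of $1/z$. The other end is symmetric. Thus $(\lambda_e,g_e)$ are coordinates, smooth up to infinity, which identify a compactified neighborhood of $e$ with a rectangle $[-1,1]\times[-\delta_e,\delta_e]$.

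Let $T$ lie on one side of $e$, and let $k=k(T,e)$. The function $u_{T,k}$ is constant on $e$. Its normal derivative vanishes nowhere on the compactified edge, by Hopf's lemma and the expansion at the vertices. So
\[
u_{T,k}-u_{T,k}|_e=g_e\,r(\lambda_e,g_e),\qquad r(\lambda,0)=r_0(\lambda)e^{-C\lambda},
\]
where $r$ is smooth, and $r_0$ has no zeros on $[-1,1]$ and does not depend on $C$. Choose $C>\max|r_0'/r_0|$ for both sides of $e$, and then $\delta_e$ small. We obtain
\begin{equation}\label{eq:mono}
\partial u_{T,k}/\partial\lambda_e\ne0\qquad\text{for }0<|g_e|\le\delta_e\text{ on the side of }T.
\end{equation}
We also take the $\delta_e$ so small that the strips $S_e=\{|g_e|\le\delta_e\}$ are pairwise disjoint.

\emph{The sets and the functions.} Let $W_1=M\setminus\bigcup_eS_e$. It has one component in each triangle. Choose $0<\eta_e<\delta_e/5$ so small that, on each side of $e$, the values of $u_{T,k}$ on $\{|g_e|\le5\eta_e\}$ are at positive distance from its values on $W_1\cap T$. This is possible by the choice of $k=k(T,e)$.

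On that side of $e$, with $\{j,k\}=\{2,3\}$, assign
\[
\{3\eta_e<|g_e|<4\eta_e\}\ \text{ to }W_j,\qquad\{\eta_e<|g_e|<2\eta_e\}\ \text{ to }W_k.
\]
This defines open sets $W_1,W_2,W_3$ with disjoint closures. Put $E_i=M\setminus W_i$ and $Z=E_1\cap E_2\cap E_3$. The components of $E_1$ are the strips $S_e$. For $i=2,3$, the set $E_i$ has one component inside each triangle and one around each edge. Define
\[
\xi_1=A_eg_e+B_e\ \text{ on }S_e,\qquad
\xi_i=\begin{cases}u_{T,i}+c_T&\text{on the component of $E_i$ inside }T,\\ \lambda_e+c_e&\text{on the component of $E_i$ around }e,\end{cases}
\]
for $i=2,3$. The constants $c_T,c_e$ are distinct multiples of $10$. The $A_e$ are so large that $|\partial\xi_2|,|\partial\xi_3|\le\frac14|\partial\xi_1|$ on $Z$ and each interval $\xi_1(S_e)$ is longer than $2$. The $B_e$ place these intervals at mutual distance at least $1$.

Each component $E$ of $E_i$ is simply connected. It consists of a compact set and two or three \emph{tails}, which are half-strips with asymptotically vertical sides in cusp coordinates. Extend the height $t\ge0$ and the metric $|dz|$ from the tails over $E$.

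\begin{lemma}\label{lem:arak}
Let numbers $\epsilon_E>0$ and $m_E\ge1$ be given for every component $E$ of every $E_i$. There is a conformal minimal immersion $X=(X_1,\dots,X_4)\colon M\to\R^4$ with flux $\pg$ such that, on each component $E$ of $E_i$, $i=1,2,3$,
\begin{equation}\label{eq:close}
|X_i-\xi_i|\le\epsilon_E,\qquad|d(X_i-\xi_i)|\le\epsilon_E\,e^{-m_Et}.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{th:all} assuming Lemma \ref{lem:arak}}
By \eqref{eq:close}, $X_i-\xi_i$ extends to the compactification of $E$ with small $\Cs^1$ norm. Let $N_e=\{|g_e|<4\eta_e\}$ and $B=M\setminus\bigcup_eN_e$. If the $\epsilon_E$ are small and the $m_E$ large, the following hold.
\begin{enumerate}[(P1)]
\item $(X_2,X_3)$ is one-to-one on the compactified components of $B$, and their images are disjoint. This follows from \eqref{eq:u}, taking $m_E>\kappa$.
\item At each point of $N_e$, one of $X_2,X_3$ has a value whose distance from the range of that function on $W_1$ is at least a positive constant depending on $e$. On the side of $T$, use $X_k$ where $|g_e|\ge2\eta_e$, and $X_j$ where $|g_e|\le3\eta_e$.
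\item The intervals $X_1(S_e)$ are longer than $1$ and at mutual distance at least $1/2$. Moreover $|X_1-\xi_1|<A_e\eta_e/5$ on $S_e$.
\item Choose the sign of $g_e$ so that it is positive on the side of $T$. Then $(X_1,X_k)$ embeds the compactified band $\{2\eta_e\le g_e\le5\eta_e\}$, by \eqref{eq:mono}. Also $(X_1,X_j)$ embeds the compactified band $\{-\eta_e\le g_e\le3\eta_e\}$.
\end{enumerate}

Suppose that $X(q_n)\to X(p)$. We show that $q_n\to p$, which proves that $X$ is a homeomorphism onto its image. Every point lies in $E_2\cup E_3$, so the choice of the constants $c_T,c_e$ confines the $q_n$ to finitely many triangles. Passing to subsequences, we may assume that they lie in a single component of $B$ or in a single $N_e$.

If $p$ and the $q_n$ all lie in $B$, then (P1) gives $q_n\to p$. Otherwise, for large $n$, one of the points $p,q_n$ lies in some $N_e$, and by (P2) the other is not in $W_1$. By (P3) both lie in $S_e$, and their values of $g_e$ differ by less than $\eta_e/2$. So they lie in a common band from (P4), and again $q_n\to p$.

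As for completeness, by (P3) each full crossing of a strip $S_e$ has length at least a fixed positive constant. A path of finite length therefore stays eventually in the union of one component of $W_1$ and its adjacent strips. In the cusps of this set the conformal metric induced by $X$ is at least $c|dz|$. This is seen from $X_1$ on the strips and from $(X_2,X_3)$ on $W_1$. Hence the path is not divergent. \qed

\subsection{Proof of Lemma \ref{lem:arak}}
We construct $\phi=\partial X$, starting from $\phi_i=\partial\xi_i$ on $E_i$ and $\phi_4=(-\phi_1^2-\phi_2^2-\phi_3^2)^{1/2}$ on $Z$. We may take the $\epsilon_E$ so small that all perturbations allowed by \eqref{eq:close} keep $|\phi_2|,|\phi_3|\le\frac12|\phi_1|$ on $Z$. Then $|\phi_4|$ is comparable with $|\phi_1|$ on $Z$, and with $|dz|$ in its tails. We may also assume that these perturbations keep $\phi_1\ne0$ on $E_1$ and $(\phi_2,\phi_3)\ne0$ on $W_1$.

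For all such perturbations,
\begin{equation}\label{eq:nonconst}
\phi_i/\phi_4\ \text{ is nonconstant on each component of }Z,\qquad i=1,2,3.
\end{equation}
To see this, look at the end $z=\infty$ of the edge $e$ with $S_e$ containing the component, and ignore exponentially small terms. There $\phi_1/dz$ is a nonzero multiple of $1-2\I C/z+O(z^{-2})$. Each of $\phi_2/dz$ and $\phi_3/dz$ is either a nonzero real constant or $\I(z+\I)^{-2}$. In a linear relation among $\phi_1^2,\phi_2^2,\phi_3^2$, the term in $1/z$ forces the coefficient of $\phi_1^2$ to vanish. A constant $\phi_i/\phi_4$ would then give $\phi_2^2+\phi_3^2\equiv0$ or $\phi_i\equiv0$, and both are impossible.

\emph{Periods.} Let $G\subset M$ be the graph dual to the decomposition of $M$ into the components of $Z,W_1,W_2,W_3$. It has one vertex in each component and one arc across each common boundary line, and it is a deformation retract of $M$. Choose vectors $\Pi(a)\in\C^4$, for the oriented arcs $a$ of $G$, such that:
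\begin{itemize}
\item their sum along each cycle $\gamma$ is $\I\pg(\gamma)$;
\item $\Pi_i(a)=\int_a\partial\xi_i$ if $a\subset E_i$;
\item the sum of $2\Re\Pi_i$ along any path joining two vertices in $E_i$ is the increment of $\xi_i$.
\end{itemize}
The arcs contained in $E_i$ form a forest. So such $\Pi$ is obtained by adding a coboundary to a cocycle representing $\I\pg$.

\emph{The induction.} For each component $O$ of a set $W_i$, exhaust $\overline O$ by compact discs $O^1\subset O^2\subset\cdots$. Each disc meets each side of $O$ in an arc and lies in the relative interior of the next one, and $O^1$ is a relative neighborhood of $G\cap\overline O$. Put $O^0=\emptyset$. We add these discs one at a time.

At each stage, with $K$ the union of the discs added so far, we have holomorphic forms $\phi_i$ near $E_i\cup K$ for $i\le3$, and $\phi_4$ near $Z\cup K$. They satisfy $\sum_{l=1}^4\phi_l^2=0$ near $Z\cup K$, and $\int_a\phi_l=\Pi_l(a)$ for every arc $a$ in the domain of $\phi_l$.

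We show below that the next disc can be added with arbitrarily small changes on $K$. The changes of $\phi_i$ on $E_i$ affect finitely many components, and are arbitrarily small relative to $e^{-m_Et}|dz|$. With summable errors, the forms then converge to a holomorphic null form $\phi$ on $M$ without zeros. The map $X=2\Re\int\phi$, suitably normalized, has flux $\pg$, and $X_i=\xi_i$ at the vertices of $G$ in $E_i$. It satisfies \eqref{eq:close}, the first inequality following by integration.

\emph{The inductive step.} Let $O\subset W_i$ and $\{i,j,k\}=\{1,2,3\}$. Let $A$ be the closure of $O^{n+1}\setminus O^n$, where $O^n\subset K$ is the last disc added in $O$. The forms $\phi_j,\phi_k$ are already defined near $A$ and will not be changed. Fix a holomorphic $1$-form $\theta$ on $M$ without zeros and put
\[
Q=-\frac{\phi_j^2+\phi_k^2}{\theta^2},\qquad
\Phi_i(\psi)=\frac{e^\psi+Qe^{-\psi}}2\,\theta,\qquad
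\Phi_4(\psi)=\frac{e^\psi-Qe^{-\psi}}{2\I}\,\theta.
\]
Then $\Phi_i^2+\Phi_4^2=Q\theta^2$ and $\partial_\psi\Phi_i=\I\Phi_4$. By \eqref{eq:nonconst}, $Q\not\equiv0$.

Let $P$ be the union of the components of $E_i\cup K$ which meet $A$, and let $P'=P\cap(Z\cup K)$. The set $P$ has finitely many tails, and $P\cap A$ is a finite union of disjoint arcs. Pushing these arcs slightly into $A$, and enlarging $P$ and $P'$ accordingly, we may assume that they contain no zeros of $\phi_4$ or $\phi_i+\I\phi_4$. Near them we can write $(\phi_i,\phi_4)=(\Phi_i(\psi_0),\Phi_4(\psi_0))$ with $\psi_0$ holomorphic.

If $n=0$, extend $\psi_0$ continuously over $G\cap A$ so that the arcs entering $O$ acquire the integrals $\Pi_i$ and $\Pi_4$. This is the usual convex integration. Where $Q\neq0$, the convex hull of $\{(c,Q/c):c\in\C^*\}$ is $\C^2$, so rapid oscillation gives approximately any values. The error is removed by a small variation on a subarc, fixed beforehand, on which $e^{2\psi_0}/Q$ is nonconstant. If $n\ge1$, then $G\cap A=\emptyset$.

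Next we make the problem compact. In the coordinate $q=e^{\I\kappa'z}$, with $\kappa'>0$ small, each tail of $P$ lies in a sector with vertex $q=0$. Glue a disc centered at $q=0$ to a neighborhood of $P\cup A$ along each of these sectors. This gives an open Riemann surface $\Rc$ in which $P\cup A$ is relatively compact.

Choose a holomorphic $1$-form $\sigma$ on $\Rc$ whose zeros are the centers of these discs and the finitely many zeros of $\phi_4$ in $P'$. Take their orders so high that $\sigma=O(e^{-m_Et})\,dz$ in the tails and $\sigma/\phi_4^2$ has no poles on $P'$.

Choose relatively compact open sets $U_1\supset\overline P$ and $U_2\supset A$ in $\Rc$ with $\overline{U_1\setminus U_2}\cap\overline{U_2\setminus U_1}=\emptyset$, such that $U_0=U_1\cap U_2$ is a union of thin discs around the arcs $P\cap A$. Every function in $H^\infty(U_0)$ is a difference of functions in $H^\infty(U_1)$ and $H^\infty(U_2)$. This follows by using a cutoff function and solving $\overline\partial$ with a Cauchy kernel on $\Rc$.

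For small $f_1\in H^\infty(U_1)$ and $f_2\in H^\infty(U_2)$, and for $\psi$ close to $\psi_0$, consider the forms
\begin{align*}
\widetilde\phi_i&=\phi_i+f_1\sigma\ \text{ near }P,&
\widetilde\phi_4&=\phi_4\Big(1-\frac{2f_1\sigma\phi_i+f_1^2\sigma^2}{\phi_4^2}\Big)^{1/2}\ \text{ near }P',\\
\widetilde\phi_i&=\Phi_i(\psi+f_2)\ \text{ near }A,&
\widetilde\phi_4&=\Phi_4(\psi+f_2)\ \text{ near }A.
\end{align*}
Both pairs satisfy $\widetilde\phi_i^2+\widetilde\phi_4^2=Q\theta^2$. We impose the equation
\begin{equation}\label{eq:glue}
\phi_i+f_1\sigma-\Phi_i(\psi+f_2)=0\quad\text{on }U_0,
\end{equation}
which makes the two definitions of $\widetilde\phi_4$ agree as well. We also impose the finitely many conditions $\int_a\widetilde\phi_i=\Pi_i(a)$ for $a\subset P\cup A$, and $\int_a\widetilde\phi_4=\Pi_4(a)$ for $a\subset P'\cup A$. In these integrals we use the first line of formulas on $P$ and the second on $A$.

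Let $\psi$ range over the Banach space of continuous functions on $\overline U_0\cup(G\cap A)$ which are holomorphic in $U_0$. Our equations are holomorphic in $(f_1,f_2,\psi)$ and are satisfied at $(0,0,\psi_0)$. We claim that their derivative with respect to $(f_1,f_2)$ at this point is surjective.

The linearization of \eqref{eq:glue} is $f_1\sigma-\I\phi_4f_2$. Write $\sigma/(\I\phi_4)=e^{h_1-h_2}$ on $U_0$, with $h_l\in H^\infty(U_l)$. The linearization becomes $\I\phi_4e^{-h_2}(e^{h_1}f_1-e^{h_2}f_2)$. It is therefore onto, and its kernel consists of the pairs $(he^{-h_1},he^{-h_2})$ with $h\in H^\infty(U_1\cup U_2)$. Such a pair changes $(\phi_i,\phi_4)$ on $P'$, to first order, by
\[
he^{-h_1}\sigma\cdot(1,\,-\phi_i/\phi_4).
\]
By Mergelyan's theorem on $\Rc$, the restriction of $h$ to the arcs in question approximates any continuous function. Each of them has a subarc in $Z$. Using functions supported on these subarcs, and \eqref{eq:nonconst}, we see that all the integrals can be varied independently. This proves the claim.

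By the implicit function theorem, for every $\psi$ close to $\psi_0$ the equations have a solution $(f_1,f_2)$, which tends to $0$ as $\psi\to\psi_0$. The components of $\overline U_0\cup(G\cap A)$ are simply connected. So, by Mergelyan's theorem, we can take $\psi$ holomorphic on $M$ and arbitrarily close to $\psi_0$ on this set. The resulting forms $\widetilde\phi_i,\widetilde\phi_4$ extend the data over $A$. The change of $\phi_i$ on $P$ is $f_1\sigma$, which is as small as required. This completes the induction, and with it the proofs of Lemma \ref{lem:arak} and Theorem \ref{th:all}. \qed

\end{document}
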